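\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A realization theorem for minimal $\mathbb{Z}^{d}$-actions]{A realization theorem for the cohomology of minimal $\mathbb{Z}^{d}$-actions, with applications to crossed product $C^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\pr}{pr}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
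\newtheorem{lemma}[defn]{Lemma}

\begin{document}

\begin{abstract}
We show that the cohomology of a free minimal action of $\Z^{d}$ on the Cantor set can be prescribed in all degrees from $2$ to $d$, together with the invariant measures. The only restrictions are a summand coming from the torus and a density condition in degree $d$. As an application, we determine which $C^{*}$-algebras with finitely generated K-theory are crossed products of such actions of $\Z^{3}$, and show that larger $d$ gives no further ones. Degree one behaves differently: the rank of $H^{1}$ is bounded in terms of the rank of $H^{d}$. This is an obstruction to realizing K-theory by actions of $\Z^{2}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{1}

This paper is about the invariants which can occur for a free minimal action of $\Z^{d}$ on the Cantor set $X$. We mean the cohomology groups $H^{k}(X) = H^{k}(\Z^{d}; C(X,\Z))$, which are also the \v{C}ech cohomology groups of the associated tiling space, and the K-theory and traces of $C(X) \rtimes \Z^{d}$.

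Our starting point is Putnam's work \cite{Put:exc} on excision for factor groupoids and open subgroupoids. One of its principal applications is the construction of groupoids from K-theory data, as in \cite{Put:K} and \cite{DPS}. If any \'{e}tale groupoid is allowed, that problem has been solved: see Li \cite{Li}, Ivanov and Raad \cite{IR} and Evington and Sibbel \cite{ES}. These constructions do not give actions of a specified group. For Cantor minimal $\Z$-actions, the answer is the theorem of Herman, Putnam and Skau \cite{HPS}.

For $d \geq 2$, earlier results concern particular invariants or particular families. Cortez and Petite \cite{CP} realized every metrizable Choquet simplex as the set of invariant measures. Torsion was found by Matui \cite{Mat} and by G\"{a}hler, Hunton and Kellendonk \cite{GHK}. Giordano, Putnam and Skau \cite{GPS} computed the cohomology of odometers, and Clark and Sadun \cite{CS} built a minimal $\Z^{2}$-subshift with $H^{1} = \Z^{2}$.

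Our main result, Theorem \ref{3:10}, produces a free minimal action with
\[
H^{1}(X) \cong \Z^{d}, \quad
H^{k}(X) \cong \Z^{\binom{d}{k}} \oplus G_{k} \ \ (1 < k < d), \quad
H^{d}(X) \cong D.
\]
Here, the $G_{k}$ are any countable abelian groups, and $D$ is any countable abelian group with a unit and a dense pairing with a Choquet simplex. The simplex becomes the set of invariant measures. No relation between the groups is required. In particular, the Euler characteristic may have either sign.

For $C^{*}$-algebras, we obtain the following (Theorem \ref{6:20}). An algebra $A$ with finitely generated K-theory is the crossed product of a free minimal action of $\Z^{3}$ on the Cantor set if and only if it is classifiable, has a trace and real rank zero, and
\[
\rank K_{1}(A) \geq 4, \qquad K_{0}(A) = D \oplus \Z^{3},
\]
with the unit in $D$ and all traces vanishing on $\Z^{3}$. Theorem \ref{6:10} is a realization result for every $d \geq 3$ which does not need finite generation.

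Degree one is excluded for a reason. We prove in Theorem \ref{7:10} that
\[
\rank H^{1}(X) \leq d(d+1) \rank H^{d}(X)
\]
for every minimal action. Hence the realization of K-theory which holds for $d \geq 3$ is false for $d=2$.

Two examples will show how the proof works. The first is binary expansion, which serves in \cite{Put:exc} as a model for factor groupoids. Take a system whose points are arrays in $\T^{\Z^{d}}$, and record a binary expansion of each entry. This gives an extension which is totally disconnected. The choices at different sites are independent, and $\Z^{d}$ permutes the non-empty finite sets of sites freely. As a result, the relative cohomology of the extension vanishes below degree $d$. We use this form of excision repeatedly, though we do not need the theorem of \cite{Put:exc} itself.

For the second, let $d=3$ and consider all $\T$-valued $1$-cocycles $b$ on the cubical lattice. Choose a real lift $\tilde{b}$. The integer cocycle $v = \delta \tilde{b}$ gives a new class in $H^{2}$. Its products with the coordinate classes $e_{i}$ give classes in $H^{3}$, which we may not want. We remove them by adjoining $\T$-valued $1$-cochains $b_{i}$ with $\delta b_{i} = b \cup e_{i}$. This creates further classes, and we repeat the process indefinitely. The resulting system is far from minimal, but its points can be altered freely on large boxes. Such alterations are invisible below degree $d$. We use them to make the system minimal and to adjust $H^{d}$.

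Several ingredients are borrowed. Killing cohomology classes by principal fibrations is the classical method of Cartan, Serre and Whitehead. Proposition \ref{4:50} is a Liv\v{s}ic-type statement in the spirit of L\"{u}scher's theorem on lattice gauge fields \cite{Lu}. Example \ref{2:50} is a version of Milutin's construction, and we use Voronoi cells as Forrest \cite{For} does. We do not determine the groups which occur when $H^{1}$ is larger than $\Z^{d}$. In particular, the exact range of K-theory for $d=2$ remains open.

Section \ref{2} contains the facts about cohomology which we need, and section \ref{3} states the main result. Section \ref{4} develops the systems used in its proof, which occupies section \ref{5}. We turn to crossed products in section \ref{6} and to degree one in section \ref{7}.

\section{Cohomology of $\Z^{d}$-actions}
\label{2}

Throughout, $d \geq 2$. A \emph{system} is a non-empty compact metrizable space $Y$ with an action $T$ of $\Z^{d}$. Maps between systems are continuous and equivariant. For an abelian group $\Lambda$, we write $H^{k}(Y;\Lambda)$ for the \v{C}ech cohomology of the suspension $(Y \times \R^{d})/\Z^{d}$, and $\check{H}^{k}(Y;\Lambda)$ for that of the space $Y$. We omit $\Lambda$ when it is $\Z$. Both theories take inverse limits to direct limits, and there is a spectral sequence
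\begin{equation}
\label{eq:ss}
H^{p}(\Z^{d}; \check{H}^{q}(Y;\Lambda)) \Rightarrow H^{p+q}(Y;\Lambda).
\end{equation}
The cohomology of the one-point system is that of the torus, and we denote it by $E^{k} \cong \Z^{\binom{d}{k}}$.

Give $\R^{d}$ its usual structure as a cubical complex. For a topological abelian group $K$, let $\cC^{k}(K)$ be the group of all $K$-valued $k$-cochains, with the product topology, and let $\cZ^{k}(K)$ be the cocycles. We attach each cell to its least vertex, so that $\cC^{k}(K)$ is a full shift. A \emph{$k$-cochain on $Y$} is a continuous equivariant map $Y \rightarrow \cC^{k}(K)$. It amounts to $\binom{d}{k}$ continuous functions from $Y$ to $K$.

If $X$ is totally disconnected, $H^{*}(X;\Lambda)$ is the cohomology of the complex of $\Lambda$-valued cochains on $X$. It vanishes above degree $d$, and $H^{d}(X;\Lambda)$ is the quotient of $C(X,\Lambda)$ by the \emph{coboundaries}, the finite sums of functions $g \circ T^{m} - g$. We let $u \in H^{d}(X)$ be the class of the constant function $1$. Invariant measures define homomorphisms from $H^{d}(X)$ to $\R$.

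\begin{lemma}
\label{2:10}
Let $Y$ be a system, $\Sigma$ a compact metrizable space and $o \in \Sigma$. The projection $Y \times \Sigma^{\Z^{d}} \rightarrow Y$ induces an isomorphism on $H^{k}(\,\cdot\,;\Lambda)$ for $k < d$. If $Y$ and $\Sigma$ are totally disconnected, the kernel of the restriction from $H^{d}(Y \times \Sigma^{\Z^{d}})$ to $H^{d}(Y \times \{ o \}^{\Z^{d}})$ is torsion free.
\end{lemma}

\begin{proof}
For $m \in \Z^{d}$, replace the $m$th coordinate by $o$. This induces an idempotent $r_{m}$ on $\check{H}^{q}(Y \times \Sigma^{\Z^{d}};\Lambda)$. The $r_{m}$ commute, and each class is fixed by all but finitely many. So the group is a direct sum over the finite sets $F \subseteq \Z^{d}$, where the $F$th summand is killed by $r_{m}$ for $m \in F$ and fixed by the others.

The summand for $F = \emptyset$ is $\check{H}^{q}(Y;\Lambda)$. The others are permuted freely by $\Z^{d}$. Their sum therefore has group cohomology only in degree $d$, where it is the sum of one summand from each orbit. Both statements now follow from \eqref{eq:ss}.
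\end{proof}

\begin{defn}
\label{2:20}
Two maps $f_{0}, f_{1}: W \rightarrow Y$ are \emph{adjacent} if there is a map $F: W \times \{0,1\}^{\Z^{d}} \rightarrow Y$ which restricts to $f_{0}$ and $f_{1}$ on the two constant arrays.
\end{defn}

By Lemma \ref{2:10}, adjacent maps agree on cohomology below degree $d$.

\begin{lemma}
\label{2:30}
Let $\pi: Y \rightarrow W$ be a surjective map of systems. Suppose that the projections $p_{0}, p_{1}: Y \times_{W} Y \rightarrow Y$ are joined by a finite chain of adjacent maps, and that the maps $F$ involved commute with the projections to $W$. Then, with any coefficients, $\pi^{*}$ is an isomorphism below degree $d$, and it identifies $H^{d}(W)$ with the subgroup of $H^{d}(Y)$ on which $p_{0}^{*} = p_{1}^{*}$.
\end{lemma}

\begin{proof}
Let $Y_{n}$ be the fibred product of $n+1$ copies of $Y$ over $W$. Cohomological descent for proper surjections \cite[Section 5.3]{Del} gives a spectral sequence $E_{1}^{n,q} = H^{q}(Y_{n}) \Rightarrow H^{n+q}(W)$. The identity of $Y_{n}$ is joined by adjacent maps to $(y_{0}, \ldots, y_{n}) \mapsto (y_{0}, \ldots, y_{0})$. So for $q < d$ the diagonal induces an isomorphism $H^{q}(Y_{n}) \cong H^{q}(Y)$, and the cosimplicial group $H^{q}(Y_{\bullet})$ is constant. Hence $E_{2}^{n,q} = 0$ for $n > 0$ and $q < d$, and $H^{q}(W) = E_{2}^{0,q}$ for $q \leq d$.
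\end{proof}

\begin{ex}
\label{2:40}
Call two distinct points of $\Z^{d}$ neighbours if their distance is at most $L$. Let $N$ be the number of neighbours of a point, and let $\Gamma_{L}$ be the system of colourings of $\Z^{d}$ with $2N+1$ colours in which neighbours have different colours. Then Lemma \ref{2:30} applies to $W \times \Gamma_{L} \rightarrow W$.
\end{ex}

To see this, let $\gamma, \gamma'$ be two colourings. Run through the colours of $\gamma$ in order. At each site of the current colour, change to the least colour which differs from both the present colour and the $\gamma'$-colour of every neighbour. The sites changed in one step are not neighbours, so we may change any subset of them. Thus each step gives a pair of adjacent maps. At the end, every site-by-site mixture of the result with $\gamma'$ is in $\Gamma_{L}$, which gives the last pair.

A colouring in $\Gamma_{L}$ determines a maximal set of \emph{markers}, no two of them neighbours, by running greedily through the colours. Assign each site to its nearest marker, breaking ties lexicographically. This partitions $\Z^{d}$ into finite \emph{Voronoi cells}, continuously and equivariantly. Up to its boundary, a cell is the set of lattice points in a convex polytope containing a ball of radius $L/2$. So the proportion of a cell within a fixed distance of its complement is $O(1/L)$. A continuous integer-valued function is cohomologous to the function which puts its sum over each cell at the marker.

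\begin{ex}
\label{2:50}
Let $K$ be a compact metric space. Choose finite open covers $\mathcal{U}_{n}$ with mesh tending to zero, and let $K^{\natural}$ be the set of sequences $(U_{n}) \in \prod \mathcal{U}_{n}$ whose closures have a common point. This is a compact, totally disconnected space mapping onto $K$. We call a preimage of a point an \emph{expansion} of it. If $K$ is finite, we take $K^{\natural} = K$ instead.
\end{ex}

Expansions have three properties which we will use. First, any continuous map from a compact, totally disconnected space to $K$ lifts to $K^{\natural}$, by refining the covers to clopen partitions. Secondly, partitions of unity for the $\mathcal{U}_{n}$ give a probability measure on the expansions of each point, depending continuously on the point. Thirdly, given a map $b: W \rightarrow K^{\Z^{d}}$, the system of pairs consisting of $w \in W$ and an expansion of every entry of $b(w)$ satisfies the hypotheses of Lemma \ref{2:30} over $W$. Indeed, two choices of expansions can be mixed site by site.

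\section{Realization: the main result}
\label{3}

For a compact convex set $\Delta$, let $\Aff(\Delta)$ denote the continuous affine real functions on it, with the supremum norm.

\begin{thm}
\label{3:10}
Let $d \geq 2$, and suppose we are given
\begin{enumerate}
\item countable abelian groups $G_{2}, \ldots, G_{d-1}$,
\item a non-empty metrizable Choquet simplex $\Delta$,
\item a countable abelian group $D$, a homomorphism $\rho: D \rightarrow \Aff(\Delta)$ with dense range, and $u_{D} \in D$ with $\rho(u_{D}) = 1$.
\end{enumerate}
Then there is a free minimal action of $\Z^{d}$ on the Cantor set $X$ with
\[
H^{1}(X) = E^{1}, \qquad H^{k}(X) \cong E^{k} \oplus G_{k}, \quad 1 < k < d,
\]
where $E^{k}$ is included by the map from $X$ to a point. Moreover, there are an isomorphism $\theta: H^{d}(X) \rightarrow D$ with $\theta(u) = u_{D}$, and an affine homeomorphism $\sigma \mapsto \mu_{\sigma}$ from $\Delta$ onto the invariant probability measures, such that
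\[
\int f \, d\mu_{\sigma} = \rho(\theta[f])(\sigma), \qquad f \in C(X,\Z).
\]
\end{thm}

The conditions in degree $d$ are necessary. For any free action on the Cantor set, the invariant probability measures form a Choquet simplex $\Delta$, and the locally constant real functions have dense image in $\Aff(\Delta)$. The action maps to every $\Gamma_{L}$, by greedy colouring along a fine clopen partition. Rounding the sums of a real function over large Voronoi cells then shows that $C(X,\Z)$ has dense image as well.

Integration against an invariant measure also shows that $E^{k} \rightarrow H^{k}(X;\R)$ is injective. So we have the following.

\begin{cor}
\label{3:20}
Finitely generated abelian groups $H_{2}, \ldots, H_{d-1}$ occur as $H^{2}(X), \ldots, H^{d-1}(X)$ for a free minimal action on the Cantor set if and only if $\rank H_{k} \geq \binom{d}{k}$ for each $k$. In that case, they occur together with every possible choice of $H^{d}(X)$, its unit and its pairing with the invariant measures.
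\end{cor}

\section{Flexible shifts}
\label{4}

A \emph{shift} is a non-empty closed invariant subset $X$ of $\Sigma^{\Z^{d}}$, for a compact metrizable $\Sigma$, with $(T^{m}x)_{n} = x_{n+m}$. A continuous function on $X$ has \emph{finite range} if it depends on finitely many sites. This is automatic for functions with values in a discrete group. A map between shifts is \emph{local} if its coordinates have finite range.

A \emph{swap} is a pair $(x,y)$ in $X$ which differ at only finitely many sites. The \emph{variation} of a function $f$ of finite range on this swap is the finite sum
\[
\sum_{m \in \Z^{d}} \bigl( f(T^{m}y) - f(T^{m}x) \bigr).
\]
We say $f$ is \emph{conserved} if all its variations are zero. Coboundaries of finite range functions are conserved, so these notions apply to classes in degree $d$.

Let $\cF(X)$ be the $\Z^{d}$-module of continuous real functions of finite range. Put $h^{k}(X) = H^{k}(\Z^{d}; \cF(X))$ for $k < d$, and let $h^{d}(X)$ be the group of conserved classes in $H^{d}(\Z^{d};\cF(X))$. These groups are functorial for local maps.

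\begin{lemma}
\label{4:10}
Let $Y$ be a shift and $o \in \Sigma$. If $f$ is a conserved function of finite range on $Y \times \Sigma^{\Z^{d}}$, then $f(y,\omega) - f(y,o^{\Z^{d}})$ is a coboundary of finite range functions with values in the same group. The projection to $Y$ induces an isomorphism on $h^{k}$ for all $k \leq d$.
\end{lemma}

\begin{proof}
Order $\Z^{d}$ lexicographically. Let $P_{n}$ replace $\omega_{m}$ by $o$ for all $m \geq n$, and let $P_{n}^{+}$ do so for all $m > n$. Only finitely many of the functions $g_{n} = f \circ P_{n}^{+} - f \circ P_{n}$ are non-zero, and their sum is the difference in question. On the other hand,
\[
\sum_{n} g_{n} \circ T^{-n} = \sum_{n} \bigl( f \circ T^{-n} \circ P_{0}^{+} - f \circ T^{-n} \circ P_{0} \bigr)
\]
is a variation of $f$, and so is zero. This proves the first statement, and the second for $k=d$. For $k<d$, apply the decomposition in the proof of Lemma \ref{2:10} to $\cF(Y \times \Sigma^{\Z^{d}})$.
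\end{proof}

\begin{cor}
\label{4:20}
Let $X$ be a totally disconnected shift and let $X'$ be its product with $\Gamma_{L}$, or with a full shift on a finite alphabet. The conserved classes in $H^{d}(X')$ are exactly the pull-backs of the conserved classes in $H^{d}(X)$.
\end{cor}

\begin{proof}
The maps in Example \ref{2:40} are local, as is site-by-site mixing. By Lemma \ref{4:10}, a conserved class satisfies $p_{0}^{*} = p_{1}^{*}$, so it comes from $X$ by Lemma \ref{2:30}. Every swap in $X$ lifts to $X'$, so the class on $X$ is conserved.
\end{proof}

\begin{defn}
\label{4:30}
A totally disconnected shift $X \subseteq \Sigma^{\Z^{d}}$ is \emph{flexible} if there is $r \geq 1$ such that the following hold.
\begin{enumerate}
\item An array is in $X$ whenever, on each cube of side $r$, it agrees with some point of $X$.
\item For every box $Q \subseteq \Z^{d}$ and $y \in X$, there is a continuous function $x \mapsto x'$ from $X$ to $X$ such that $x'$ agrees with $y$ on $Q$, and agrees with $x$ at all sites more than $r$ from $Q$.
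\end{enumerate}
\end{defn}

We call the operation in (2) \emph{pasting} $y$ on $Q$. By (1), we may paste simultaneously on any family of boxes which are far enough apart, say $4dr$. In particular, every continuous invariant function on $X$ is constant. Full shifts on finite alphabets, the systems $\Gamma_{L}$, and finite products of flexible shifts are flexible.

We now introduce our main construction. Let $X$ be a totally disconnected system, $K$ a compact metrizable abelian group, and $c$ a $K$-valued $(j+1)$-cocycle on $X$, where $1 \leq j \leq d-1$. Put
\[
X^{\circ} = \{ (x,b) \in X \times \cC^{j}(K) \mid \delta b = c(x) \}.
\]
Let $X^{c}$ be obtained from $X^{\circ}$ by choosing an expansion of every value of $b$. It is totally disconnected. The cellular chain complex of $\R^{d}$ is a split exact resolution of $\Z$. Hence $\delta: \cC^{j}(K) \rightarrow \cZ^{j+1}(K)$ has a continuous section, and $X^{\circ}$ is homeomorphic to $X \times \cZ^{j}(K)$ over $X$, though not equivariantly.

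If $X$ is a shift, we call $X^{c}$ a \emph{cochain extension} of $X$ provided $c$ has finite range and, in the case $j = d-1$, is conserved.

\begin{prop}
\label{4:40}
Let $X^{c}$ be a cochain extension of $X$. Every swap in $X$ lifts to a swap in $X^{c}$. If $X$ is flexible, so is $X^{c}$.
\end{prop}

\begin{proof}
Let $(x,x')$ be a swap and $\delta b = c(x)$. The cocycle $c(x') - c(x)$ is supported in the interior of a box $Q_{1} \subseteq \R^{d}$. The group $H^{j+1}(Q_{1}, \partial Q_{1}; K)$ is zero if $j+1 < d$. If $j+1 = d$, our cocycle has sum zero because $c$ is conserved. In either case it is $\delta e$, with $e$ supported in the interior of $Q_{1}$, and $e$ may be taken to be a fixed integer-linear function of the cocycle. So $(x', b+e)$ is in $X^{\circ}$. Choosing new expansions inside $Q_{1}$ lifts the swap.

Suppose $X$ is flexible. Condition (1) for $X^{c}$ is clear. To paste a point lying over $(y,b_{y})$ on $Q$, let $Q_{0} \subseteq \R^{d}$ be a closed box containing the cells attached to $Q$. First paste $y$ into $x$ on a bounded enlargement of $Q$, so that $c(x') = c(y)$ on $Q_{0}$, and form $b+e$ as above. Then $b_{y} - b - e$ is a cocycle on $Q_{0}$. As $j \geq 1$, it is $\delta \psi$ there, with $\psi$ depending linearly on it. Extend $\psi$ by zero and take $(x', b + e + \delta\psi)$.

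This changes nothing beyond a fixed distance from $Q$. Use the given expansions on $Q$, and the old ones beyond that distance. In between, choose them continuously by the lifting property of Example \ref{2:50}.
\end{proof}

\begin{prop}
\label{4:50}
Let $X^{c}$ be a cochain extension of $X$. Then $h^{k}(X) \rightarrow h^{k}(X^{c})$ is onto for all $k \leq d$. If $K$ is finite, every conserved class in $H^{d}(X^{c})$ has a non-zero multiple which comes from a conserved class in $H^{d}(X)$.
\end{prop}

\begin{proof}
Let $f$ represent a class in $h^{k}(X^{c})$. The two projections from $X^{c} \times_{X^{\circ}} X^{c}$ are adjacent through a local map. By Lemma \ref{4:10},
\[
f \circ p_{0} - f \circ p_{1} = \delta g
\]
with $g$ of finite range. Integrate over the second choice of expansions, using the product of the measures in Example \ref{2:50}. This is equivariant and preserves continuity and finite range. It shows that $f$ is cohomologous to a cocycle $f_{1}$ on $X^{\circ}$.

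Next, consider $f_{1}(x, b + \delta\psi)$ on $X^{\circ} \times \cC^{j-1}(K)$. By Lemma \ref{4:10}, it is cohomologous to $f_{1}(x,b)$. Integrating over $\psi$ with Haar measure shows that $f_{1}$ is cohomologous to a cocycle $f_{2}$ which depends only on $x$. If two points of $X$ agree on a large box, they have lifts to $X^{\circ}$ which agree on a slightly smaller one. So $f_{2}$ has finite range on $X$. When $k=d$, the functions $f_{1}$ and $f_{2}$ are conserved, because swaps lift.

If $K$ is finite, the first step is unnecessary and the second is an average over a finite set. Applied to an integer-valued function, it involves only locally constant rational functions. This gives the last statement.
\end{proof}

The next result says that, in low degrees, $X^{c}$ behaves like a fibration over $X$ with fibre the iterated classifying space $B^{j}K$. We write $\widehat{K}$ for the dual group.

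\begin{prop}
\label{4:60}
Let $X$ be a totally disconnected system with $H^{0}(X) = \Z$, and let $c$ be a $K$-valued $(j+1)$-cocycle on $X$. If $j = d-1$, assume $K$ is finite. Then $H^{k}(X) \rightarrow H^{k}(X^{c})$ is an isomorphism for $k \leq j$, and there is an exact sequence
\[
0 \rightarrow H^{j+1}(X) \rightarrow \widetilde{H} \rightarrow \widehat{K} \rightarrow H^{j+2}(X) \rightarrow H^{j+2}(X^{c}).
\]
Here, $\widetilde{H} = H^{j+1}(X^{c})$ if $j < d-1$. If $j = d-1$, then $\widetilde{H}$ is a subgroup of $H^{d}(X^{c})$ with torsion free quotient.
\end{prop}

\begin{proof}
Consider the complex of compact groups
\[
\cC^{0}(K) \rightarrow \cdots \rightarrow \cC^{j-1}(K) \rightarrow \cZ^{j}(K),
\]
placed in degrees $j, \ldots, 1, 0$. Let $L_{\bullet}$ be the simplicial compact group associated with it by the Dold--Kan correspondence. Thus $L_{n}$ is the product of $L_{0} = \cZ^{j}(K)$ with finitely many of the full shifts $\cC^{i}(K)$. The group $L_{0}$ acts on $X^{\circ}$ by addition, and we form the simplicial system
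\[
Y_{\bullet} = (X^{\circ} \times L_{\bullet})/L_{0}.
\]
We compute its cohomology in two ways.

First, $Y_{n}$ is the product of $X^{\circ}$ with a full shift, and the degeneracy $X^{\circ} \rightarrow Y_{n}$ is the zero section. By Lemma \ref{2:10}, the cosimplicial group $H^{q}(Y_{n})$ is constant for $q<d$. As in Lemma \ref{2:30}, we get $H^{q}(Y_{\bullet}) = H^{q}(X^{\circ})$ for $q < d$, while $H^{d}(Y_{\bullet})$ is the kernel of the difference of the two face maps $H^{d}(X^{\circ}) \rightarrow H^{d}(Y_{1})$. If $K$ is finite, this difference takes values in the torsion free group of Lemma \ref{2:10}. By Lemma \ref{2:30}, passing from $X^{\circ}$ to $X^{c}$ is an isomorphism below degree $d$ and is injective in degree $d$.

Secondly, $Y_{\bullet} \cong X \times L_{\bullet}$ as a simplicial space. Forgetting the action, our complex is the direct sum of a split exact complex and the group $K$ of constant $0$-cochains, in degree $j$. So $L_{\bullet}$ deformation retracts onto the usual simplicial model of $B^{j}K$. Its reduced integral cohomology is zero in degrees up to $j$, and is $\widehat{K}$ in degree $j+1$. For $K = \T^{a} \times F$ with $F$ finite, this is the cohomology of $K(\Z^{a},j+1) \times K(F,j)$, and the general case follows by continuity.

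The group $\Z^{d}$ acts on the fibres $L_{\bullet}$ by shifts followed by translations by elements of $L_{0}$. Shifts fix the constant cochains. Translations are simplicially homotopic to the identity, since $\cC^{j-1}(K) \rightarrow L_{0}$ is onto. So both act trivially on cohomology, and \eqref{eq:ss} becomes
\[
H^{p}(X; \check{H}^{q}(B^{j}K)) \Rightarrow H^{p+q}(Y_{\bullet}).
\]
Its exact sequence of terms of low degree is the one stated, with $\widetilde{H} = H^{j+1}(Y_{\bullet})$. When $j = d-1$, we use $H^{d+1}(X) = 0$.
\end{proof}

\section{The proof}
\label{5}

We now prove Theorem \ref{3:10}. We first obtain the right groups below degree $d$, in a system with a fixed point. Since swaps lift through cochain extensions, it makes sense to ask if a class on an inverse limit of them is conserved.

\begin{lemma}
\label{5:10}
There is an inverse sequence of flexible shifts $B_{0} \leftarrow B_{1} \leftarrow \cdots$, with $B_{0}$ a point and each term equal to or a cochain extension of the one before, whose limit $B$ has the following properties. We have $H^{1}(B) = E^{1}$ and $H^{k}(B) \cong E^{k} \oplus G_{k}$ for $1 < k < d$. The conserved classes in $H^{d}(B)$ are the multiples of $u$.
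\end{lemma}

\begin{proof}
We make countably many cochain extensions, starting from a point. Each cocycle will depend on only finitely many earlier extensions, so at the end they can be arranged in a sequence. Each cocycle will also vanish at a distinguished fixed point $*$, which we lift by taking $b = 0$. If $Y$ is the inverse limit of the extensions made so far, then $H^{k}(Y) = E^{k} \oplus N^{k}(Y)$, where $N^{k}(Y)$ is the kernel of restriction to $*$.

Let $3 \leq k \leq d$, and let $a$ be a non-zero element of $N^{k}(Y)$, conserved if $k=d$. We claim that one more extension kills $a$ and does not change cohomology below degree $k$. Represent $a$ by an integer cocycle $f$ on a finite stage. It vanishes at $*$.

Suppose $a$ has infinite order. By Proposition \ref{4:50}, $h^{k}$ of any finite stage consists of constants. So $f$ is the sum of a constant and $\delta g$, where $g$ is real and of finite range. Evaluating at $*$ shows that the constant is zero. Subtracting $g(*)$, we may assume $g(*)=0$. Take $K = \T = \R/\Z$, $j = k-2$ and $c = g \bmod \Z$. On the totally disconnected system $Y^{c}$, the cochain $b$ has a continuous real lift $\tilde{b}$. Then $g - \delta\tilde{b}$ is integer-valued and has coboundary $f$.

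If $a$ has finite order $m$, then $mf = \delta g$ on some finite stage, with $g$ integer-valued and $g(*) = 0$. Take $K = \Z/m$ and $c = g \bmod m$. Now $f$ is the coboundary of $(g - \delta\tilde{b})/m$.

In both cases, $a$ lies in the image of $\widehat{K} \rightarrow H^{k}(Y)$ in Proposition \ref{4:60}. As $\widehat{K}$ is cyclic of the same order as $a$, this map is injective. The claim follows. All the groups are countable, so by repeating this, and treating each new class in its turn, we can make $N^{k}$ zero if $k<d$. If $k=d$, we can remove all of its non-zero conserved elements.

Now proceed through $k = 2, \ldots, d-1$. First make $N^{k}$ zero; for $k=2$ it is zero already. Then extend with $c = 0$, $j = k-1$ and $K = \widehat{G_{k}}$. This extension has a section. By Proposition \ref{4:60}, it makes $N^{k} \cong G_{k}$ and changes nothing in lower degrees. Finally, remove the conserved elements of $N^{d}$. If $d=2$, there is nothing to do and $B$ is a point.
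\end{proof}

A \emph{tower} $\bX$ is a sequence of shifts, its \emph{levels}, obtained from $(B_{n})$ by finitely many operations of the following two kinds.
\begin{enumerate}
\item Multiply every level by the same $\Gamma_{L}$, or by the same full shift on a finite alphabet.
\item Choose a prime $p$ and a conserved $\Z/p$-valued $d$-cocycle on some level. Form the cochain extensions of that level and of all higher ones, discarding the lower ones.
\end{enumerate}
The levels are flexible. The maps between them are onto and lift swaps and invariant measures. By Lemma \ref{2:30} and Proposition \ref{4:60}, the $n$th level has the same cohomology as $B_{n}$ below degree $d$.

Let $H(\bX)$ be the direct limit of the groups $H^{d}$ of the levels, and let $\Con(\bX)$ be its subgroup of conserved classes. It contains $u$ and all the torsion. It has rank one, by Lemma \ref{5:10}, Corollary \ref{4:20} and Proposition \ref{4:50}.

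Let $A \subseteq H(\bX)$ be a finitely generated subgroup containing $\Con(\bX)$. Represent its generators by functions on a level $X$. Each swap in $X$ gives an element of $\Hom(A,\Z)$, and we let $S(A)$ be the set of these. It is a subgroup, since we can paste several swaps far apart. Its common kernel is $\Con(\bX)$.

Let $P(A)$ be the set of homomorphisms $A \rightarrow \R$ given by invariant probability measures on $X$. It is a compact convex subset of the affine space $\{ p \in \Hom(A,\R) \mid p(u) = 1 \}$, and interiors will be taken in this space. Pasting either side of a swap on a periodic array of boxes gives two points of $P(A)$ which differ by a positive multiple of the corresponding element of $S(A)$. Hence $P(A)$ has non-empty interior.

For $t \in D$ and $\sigma \in \Delta$, we write $\sigma(t)$ for $\rho(t)(\sigma)$.

\begin{defn}
\label{5:20}
An \emph{approximation} consists of a tower $\bX$, a level $X$, a finitely generated subgroup $A \subseteq H^{d}(X)$ containing $u$, and a homomorphism $\theta: A \rightarrow D$, such that
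\begin{enumerate}
\item $A$ embeds in $H(\bX)$, and $H(\bX)/A$ is torsion free,
\item $\theta(u) = u_{D}$, and $\theta$ is injective on $\Con(\bX)$,
\item $\sigma \circ \theta$ is in the interior of $P(A)$ for every $\sigma \in \Delta$.
\end{enumerate}
A \emph{refinement} is an approximation $(\bX', X', A', \theta')$, with $\bX'$ obtained from $\bX$ by our operations and $X'$ at least as high a level as $X$, together with a map $\varphi: X' \rightarrow X$. We require that $\varphi$ agrees with the projection on cohomology below degree $d$, that $\varphi^{*}A \subseteq A'$ and that $\theta' \circ \varphi^{*} = \theta$ on $A$.
\end{defn}

Condition (1) implies $\Con(\bX) \subseteq A$, as $\Con(\bX)$ has rank one. We may always raise the level, and any finitely generated subgroup of $H(\bX)$ is realized on a high enough one. We do this without comment. The point $B_{0}$, with $A = \Z u$, is an approximation. In the next three lemmas, $\varphi$ is the projection.

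\begin{lemma}
\label{5:30}
Given an approximation and $a \in H^{d}(X)$, there is a refinement with $\varphi^{*}a \in A'$.
\end{lemma}

\begin{proof}
Let $A'$ consist of the elements of $H(\bX)$ which have a non-zero multiple in $A + \Z a$. Finitely many swaps separate $(A + \Z a)/\Con(\bX)$. Their lifts embed $A'/\Con(\bX)$ in some $\Z^{n}$, so $A'$ is finitely generated. Thus either $A' = A$, or $A' = A \oplus \Z a'$.

In the second case, the fibre of $P(A')$ over $p \in P(A)$ is an interval $[\alpha(p), \beta(p)]$, with $\alpha$ convex and $\beta$ concave. On the interior of $P(A)$, these functions are continuous and $\alpha < \beta$, and the points strictly between them are interior to $P(A')$. Edwards' theorem \cite[II.3.10]{Alf} says that, on a Choquet simplex, a continuous convex function lying below a continuous concave one is separated from it by a continuous affine function. Together with the density of $\rho(D)$, it gives $t \in D$ with
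\[
\alpha(\sigma \circ \theta) < \sigma(t) < \beta(\sigma \circ \theta), \qquad \sigma \in \Delta.
\]
Put $\theta'(a') = t$.
\end{proof}

\begin{lemma}
\label{5:40}
Given an approximation and $t \in D$ with $0 < \rho(t) < 1$, there is a refinement with $A' = A \oplus \Z[\ell]$ and $\theta'[\ell] = t$, where $\ell$ is the characteristic function of a clopen set.
\end{lemma}

\begin{proof}
Multiply by $\{0,1\}^{\Z^{d}}$ and let $\ell$ be the new coordinate at the origin. In the decomposition of Lemma \ref{2:10} with $o = 0$, the summand for $F = \{0\}$ is the group of continuous integer functions on the limit of $\bX$, and $[\ell]$ is the constant $1$ in it. This gives condition (1). Condition (2) follows from Corollary \ref{4:20}, and (3) from $P(A') = P(A) \times [0,1]$.
\end{proof}

The kernel of $\theta$ meets $\Con(\bX)$ trivially, so it is free abelian. Our remaining task is to remove it.

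\begin{lemma}
\label{5:50}
If $\ker\theta \neq 0$, there is a refinement with $\rank \ker \theta' = \rank \ker \theta$ for which $s(a_{0}) = 1$, for some $a_{0} \in \ker\theta'$ and $s \in S(A')$.
\end{lemma}

\begin{proof}
Let $a$ be part of a basis of $\ker\theta$. Its variations form a subgroup $m\Z$ with $m \geq 1$. Suppose the prime $p$ divides $m$. Represent $a$ by a function $f$, and apply operation (2) with $c = f \bmod p$ to obtain $\bX'$. Proposition \ref{4:60}, applied to the limit of $\bX$, gives
\[
H(\bX) \subseteq \widetilde{H} \subseteq H(\bX'),
\]
where the first quotient is $\Z/p$ and the second is torsion free.

If $\tilde{b}$ is an integer lift of $b$, then $f - \delta\tilde{b}$ is divisible by $p$. So $a = pa'$ for some $a' \in \widetilde{H}$. We may assume $a' \notin H(\bX)$. For otherwise $c$ is a coboundary, the extension has a section, $\widetilde{H} = H(\bX) \oplus \Z/p$, and we can add a generator of the last summand to $a'$.

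Put $A' = A + \Z a'$ and $\theta'(a') = 0$. This is well-defined because $\theta(a) = 0$. Since $\widetilde{H}/A' \cong H(\bX)/A$, condition (1) holds. The group $\ker\theta'$ is free, with $a'$ replacing $a$ in the basis. If an element of it is conserved, then $p$ times that element lies in $\ker\theta \cap \Con(\bX) = 0$. This gives (2). Condition (3) holds because $A$ has finite index in $A'$ and invariant measures lift.

The variations of $a'$ form the group $(m/p)\Z$. After finitely many such steps, we reach $m = 1$.
\end{proof}

We come to the only step in which $\varphi$ is not the projection.

\begin{lemma}
\label{5:60}
Suppose that $a_{0} \in \ker\theta$ and $s \in S(A)$ satisfy $s(a_{0}) = 1$. Let $\mathcal{U}$ be a finite family of non-empty clopen subsets of $X$. For all large $L$, there is a refinement such that $X'$ maps to $\Gamma_{L}$,
\[
A' = \varphi^{*}A \cong A/\Z a_{0},
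\]
and every orbit in $\varphi(X')$ meets every member of $\mathcal{U}$.
\end{lemma}

\begin{proof}
We have $A = \Z a_{0} \oplus A_{0}$, where $A_{0} = \ker s$ contains $\Con(\bX)$. Choose generators $s, w_{1}, \ldots, w_{q}$ of $S(A)$ with $w_{v}(a_{0}) = 0$. Choose functions $f_{0}, \ldots, f_{e}$ in $C(X,\Z)$ representing $a_{0}$ and generators of $A_{0}$. We regard $P(A)$ as a subset of $\R^{e+1}$ by means of these. For a finite set $V \subseteq \Z^{d}$, let $\av_{V}(x) \in \R^{e+1}$ be the vector of averages of $f_{l}(T^{m}x)$ over $m \in V$.

The compact set $\{ \sigma \circ \theta \}$ lies in the interior of $P(A)$ and in the hyperplane $p(a_{0}) = 0$. Choose $p_{1}, \ldots, p_{n}$, with the same two properties, whose convex hull is a neighbourhood of it in this hyperplane. Choose $\epsilon > 0$ so that this remains true when the $p_{i}$ are moved by at most $\epsilon$ in the hyperplane.

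\emph{Step 1: blocks.}
Fix swaps which give $s, -s, w_{1}, \ldots, w_{q}$. A \emph{slot} for one of them, in a point of $X$, is a box on which the point agrees with a translate of the first member of the swap. The box is to be so large that we can perform the swap there, and that this affects the values $f_{l} \circ T^{m}$ only for $m$ in the box. Membership of a clopen set depends on finitely many sites, so a visit to $U \in \mathcal{U}$ is also witnessed on a box.

By pasting, find $z \in X$ containing disjoint periodic arrays of slots of every kind, and of witnesses for every $U$. Along a sequence of cubes $Q$ of increasing size, $\av_{Q}(z)$ converges to some $p_{*} \in P(A)$. As the $p_{i}$ are interior, there is $\kappa > 0$ with
\[
p_{i} = \kappa p_{*} + (1-\kappa) p_{i}', \qquad p_{i}' \in P(A).
\]
For each $Q$, the vector $p_{i}'$ is an integral of $\av_{Q}$, so it is a convex combination of finitely many values of $\av_{Q}$. Paste the corresponding points and $z$, in the appropriate proportions, on a grid of translates of $Q$ with bounded gaps.

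Taking $Q$ large, we find $\eta > 0$ with the following property. For every $\gamma > 0$, there are arbitrarily large cubes $R$ and points $y_{1}, \ldots, y_{n}$ with $|\av_{R}(y_{i}) - p_{i}| < \gamma$, such that $y_{i}$ has, inside $R$, a witness for every $U$ and at least $\eta|R|$ slots of every kind, all disjoint. Decrease $\eta$ so that performing at most $\eta|V| + 1$ of our swaps changes $\av_{V}$ by less than $\epsilon/2$, for all large $V$. Then fix $\gamma < \min(\eta,\epsilon)/4$.

\emph{Step 2: the map.}
Let $\Sigma = \{1, \ldots, n\} \times \{0, \ldots, q\}$ and $\bX' = \bX \times \Gamma_{L} \times \Sigma^{\Z^{d}}$. Let $X'$ be the level over $X$, with projection $\pr$. A point of $X'$ gives $x \in X$, a partition into Voronoi cells, and a label $(i,v)$ at the marker of each cell $V$.

In each cell, take a grid of translates of $R$, anchored at the marker, with gaps of fixed width. Keep those which are more than a fixed distance from the complement of $V$. These constants are chosen so that we can paste on all the cubes at once, and so that pasting inside $V$ affects $f_{l} \circ T^{m}$ only for $m \in V$. Paste the corresponding translate of $y_{i}$ on each cube. If $R$ and then $L$ are large enough, the cubes cover more than half of $V$, and the result satisfies $|\av_{V} - p_{i}| < 2\gamma$.

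The sum of $f_{0}$ over $V$ now has absolute value less than $\eta|V|/2$. There are at least this many slots for $s$ and for $-s$. Perform swaps in the lexicographically first ones until the sum is zero. Finally, if $v \neq 0$, perform the swap $w_{v}$ in its first slot; this does not change the sum of $f_{0}$. The result defines a continuous equivariant map $\varphi: X' \rightarrow X$.

Every cell contains a witness for every $U$. Altering $x$ only in a chosen set of cells, indicated by a $0$ or $1$ at each marker, shows that $\varphi$ is adjacent to $\pr$. Since $f_{0} \circ \varphi$ has sum zero over each cell, $\varphi^{*}a_{0} = 0$.

\emph{Step 3: the group.}
We make two observations. First, changing one marker's label from $(i,0)$ to $(i,v)$ is a swap in $X'$, and the variation of $\varphi^{*}a$ on it is $w_{v}(a)$. Secondly, the sum of $f_{l} \circ \varphi - f_{l} \circ \pr$ over a cell is the variation of $f_{l}$ on a swap in $X$. So if $a \in A$ is conserved, then $\varphi^{*}a = \pr^{*}a$. If its variations are divisible by a prime $p$, then $\varphi^{*}a - \pr^{*}a \in pH(\bX')$.

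Let $a \in A_{0}$ with $\varphi^{*}a = 0$ in $H(\bX')$. By the first observation $a$ is conserved. By the second, $\pr^{*}a = 0$, and $a = 0$ by Lemma \ref{2:30}. Thus $\varphi^{*}$ identifies $A_{0}$ with $A' = \varphi^{*}A$, and we define $\theta'$ by $\theta' \circ \varphi^{*} = \theta$. By Corollary \ref{4:20}, $\Con(\bX') = \varphi^{*}\Con(\bX)$. This gives condition (2).

For (1), suppose $a \in A_{0}$ and $\varphi^{*}a = p\xi$, with $p$ prime and $\xi \in H(\bX')$. By the first observation, all variations of $a$ are divisible by $p$. By the second, $\pr^{*}a \in pH(\bX')$. Lemma \ref{2:30} with coefficients $\Z/p$ gives $a = pa_{1}$ with $a_{1} \in H(\bX)$, and then $a_{1} \in A$. The element $\xi - \varphi^{*}a_{1}$ is torsion, so it lies in $\Con(\bX') \subseteq A'$. Hence $\xi \in A'$.

For (3), take an invariant measure on $X'$ for which every label is $(i,0)$. Each average of $(f_{0} \circ \varphi, \ldots, f_{e} \circ \varphi)$ over a cell is then within $\epsilon$ of $p_{i}$, and so is the integral. The integral also lies in the hyperplane $p(a_{0}) = 0$. Condition (3) follows from the choice of $\epsilon$.
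\end{proof}

\begin{proof}[Proof of Theorem \ref{3:10}]
Let $t_{1}, t_{2}, \ldots$ list the elements of $D$ with $0 < \rho(t) < 1$. They generate $D$, since $\rho(D)$ is dense in the connected group $\Aff(\Delta)$. We construct approximations $(\bX_{n}, X_{n}, A_{n}, \theta_{n})$, each refining the last, with levels tending to infinity.

In round $n$, we first apply Lemma \ref{5:30} to the pull-back of one class from an earlier $H^{d}(X_{m})$. We then apply Lemma \ref{5:40} twice with $t_{n}$, so that the kernel is non-zero. Finally, we apply Lemmas \ref{5:50} and \ref{5:60} alternately until the kernel is zero. In the latter, we take $L \geq n$, and let $\mathcal{U}$ contain the pull-back of one clopen subset of an earlier $X_{m}$, if this pull-back is non-empty. We arrange that every class and every clopen set of every $X_{m}$ is eventually treated.

Let $X$ be the inverse limit of the $X_{n}$. It is non-empty and totally disconnected. The action is free, since $X$ maps to $\Gamma_{L}$ for arbitrarily large $L$. It is minimal, since every orbit meets every non-empty pull-back of a clopen set. So $X$ is a Cantor set. Below degree $d$, the bonding maps act as the projections do, and therefore $H^{k}(X) \cong H^{k}(B)$, compatibly with $E^{k}$.

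In degree $d$, we have $H^{d}(X) = \varinjlim A_{n}$. The $\theta_{n}$ combine to give $\theta: H^{d}(X) \rightarrow D$. It is injective because each $\theta_{n}$ is, and onto because its range contains every $t_{n}$.

Let $\sigma \in \Delta$. Every clopen subset of $X$ is the pull-back of one whose class lies in some $A_{n}$. By condition (3), $\sigma \circ \theta$ is non-negative on that class. So $\sigma \circ \theta$ defines an invariant probability measure $\mu_{\sigma}$. The map $\sigma \mapsto \mu_{\sigma}$ is affine and continuous, and it is injective as $\rho(D)$ is dense.

Conversely, an invariant probability measure defines $\lambda: D \rightarrow \R$ with $\lambda(u_{D}) = 1$. Each $t_{n}$ is represented by a clopen set, so $0 \leq \lambda(t_{n}) \leq 1$. Fix $t_{*} \in D$ with $\| \rho(t_{*}) - 1/2 \| < 1/4$. If $\| \rho(t) \| < 1/(4N)$, then $t_{*} \pm Nt$ are on our list, and $|\lambda(t)| \leq 1/N$. So $\lambda$ factors through a continuous linear functional on $\Aff(\Delta)$. This functional is positive and unital, hence is evaluation at a point of $\Delta$.
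\end{proof}

\section{Application to crossed products}
\label{6}

We call a $C^{*}$-algebra \emph{classifiable} if it is unital, separable, simple and infinite-dimensional, has finite nuclear dimension and satisfies the UCT. Such algebras absorb the Jiang--Su algebra \cite{Win}. Suppose $A$ is one which has a trace. By \cite{Ror}, the order on $K_{0}(A)$ is determined by the traces, and $A$ has real rank zero if and only if $K_{0}(A)$ has dense image in $\Aff(T(A))$. By \cite{GLN, EGLN, TWW}, $A$ is determined up to isomorphism by $K_{0}(A)$, $[1]$, $K_{1}(A)$, $T(A)$ and the pairing of $K_{0}(A)$ with $T(A)$.

The crossed product of a free minimal action of $\Z^{d}$ on the Cantor set is classifiable \cite{Sz} and has real rank zero \cite{Phi}. Its tracial states correspond to the invariant probability measures.

\begin{thm}
\label{6:10}
Let $d \geq 3$, and let $A$ be a classifiable $C^{*}$-algebra with a trace and real rank zero. Suppose that
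\[
K_{0}(A) = D \oplus \Z^{2^{d-1}-1}, \qquad K_{1}(A) \cong G \oplus \Z^{2^{d-1}},
\]
where $[1] \in D$ and every trace vanishes on the second summand of $K_{0}(A)$. Then $A \cong C(X) \rtimes \Z^{d}$ for a free minimal action on the Cantor set.
\end{thm}

\begin{proof}
Apply Theorem \ref{3:10} with $D$, $u_{D} = [1]$, $\Delta = T(A)$, $G_{d-1} = G$ and the other $G_{k}$ zero. Put $A' = C(X) \rtimes \Z^{d}$. Kasparov's spectral sequence \cite{Kas} converges to $K_{*}(A')$, and its $E^{2}$-term is $H_{p}(\Z^{d}; C(X,\Z)) \cong H^{d-p}(X)$ in the even rows and zero in the odd ones. Compare it with the sequence for a point, which collapses. The comparison map is an isomorphism for $p \geq 2$, and all differentials starting at $p < 2$ are zero. So the sequence for $X$ collapses too.

It follows that $K_{1}(A')$ is an extension of a free group by $H^{d-1}(X)$, and is isomorphic to $G \oplus \Z^{2^{d-1}}$. It also follows that the inclusions of $C(X)$ and $C^{*}(\Z^{d}) = C(\T^{d})$ give
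\[
K_{0}(A') = H^{d}(X) \oplus \widetilde{K}^{0}(\T^{d}).
\]
The second summand is free of rank $2^{d-1}-1$, and every trace vanishes on it. The first contains the unit, and traces act on it by integration. Thus $A$ and $A'$ have the same invariant.
\end{proof}

For instance, if both K-groups have free summands of infinite rank, placed as in the theorem, then a single algebra is such a crossed product for every $d \geq 3$. With finite generation, we have a converse.

\begin{thm}
\label{6:20}
For a $C^{*}$-algebra $A$ with finitely generated K-theory, the following are equivalent.
\begin{enumerate}
\item $A$ is the crossed product of a free minimal action of $\Z^{d}$ on the Cantor set, for some $d \geq 3$.
\item The same holds with $d=3$.
\item $A$ is classifiable, has a trace and real rank zero, $\rank K_{1}(A) \geq 4$, and $K_{0}(A) = D \oplus \Z^{3}$, where $[1] \in D$ and every trace vanishes on $\Z^{3}$.
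\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{6:10} shows that (3) implies (2), and (2) implies (1). Assume (1), and let $\Omega$ be the suspension. Connes' Thom isomorphism identifies $K_{i}(A)$ with $K^{i+d}(\Omega)$. The real cohomology of the torus embeds in that of $\Omega$. By the Chern character, $K_{*}(C^{*}(\Z^{d}))$ embeds in $K_{*}(A)$. Hence $\rank K_{1}(A) \geq 2^{d-1}$, and the subgroup $I \subseteq K_{0}(A)$ killed by all traces has rank at least $2^{d-1}-1$.

Suppose $d \geq 4$. As $K_{0}(A)/I$ is free, there is a projection of $K_{0}(A)$ onto $I$. Since $\rank I \geq 4$, there is a surjection $I \rightarrow \Z^{3}$ which kills the image of $[1]$. Take $D$ to be the kernel of the composition.

Suppose $d=3$. The determinant $K_{0}(A) \cong K^{1}(\Omega) \rightarrow H^{1}(X)$ is split by maps from $\Omega$ to the circle. The unit corresponds to a class supported in the open top cells \cite[Section 3]{KP}, so its determinant is trivial. The trace of a class is obtained by pairing the degree three part of its Chern character with the invariant measure \cite[Section 9]{ADRS}. It therefore vanishes on classes pulled back from the circle. Finally, $H^{1}(X)$ is torsion free, finitely generated and of rank at least three, so it has $\Z^{3}$ as a summand.
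\end{proof}

\section{The first cohomology group}
\label{7}

We finish by showing that $H^{1}$ cannot be prescribed along with the other groups. The last step of the argument is the standard link between integer cocycles and continuous eigenfunctions; compare \cite{KS}.

\begin{thm}
\label{7:10}
For every minimal action of $\Z^{d}$ on the Cantor set $X$,
\[
\rank H^{1}(X) \leq d(d+1) \rank H^{d}(X).
\]
\end{thm}

\begin{proof}
Let $M$ be the locally constant rational functions on $X$. Let $\partial_{i}$ be the difference operator $f \mapsto f \circ T^{e_{i}} - f$, and let $J$ be the ideal of $\Q[\Z^{d}]$ generated by the $\partial_{i}$. Then $M/JM = H^{d}(X) \otimes \Q$, and $JM/J^{2}M$ is a quotient of $(M/JM)^{d}$. So $M/J^{2}M$ has dimension at most $(d+1)\rank H^{d}(X)$. A $1$-cocycle is a tuple $(f_{1}, \ldots, f_{d})$ with $\partial_{i}f_{l} = \partial_{l}f_{i}$. It suffices to show that an integer cocycle with all $f_{i} \in J^{2}M$ is a coboundary.

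Write $f_{i} = \sum_{j,k} \partial_{j}\partial_{k} g_{ijk}$, with $g_{ijk} \in M$. Let $z_{i}(\xi) = e^{2\pi \sqrt{-1}\, \xi_{i}} - 1$ be the Fourier transform of $\partial_{i}$, and put
\[
m_{ijk} = \frac{\overline{z_{i}} z_{j} z_{k}}{|z_{1}|^{2} + \cdots + |z_{d}|^{2}}.
\]
This function on $\T^{d}$ is smooth away from $0$, and its derivatives of order $n$ are $O(|\xi|^{1-n})$. Cut it into pieces supported where $|\xi|$ is comparable to $2^{-\nu}$, using a smooth dyadic partition of unity. After rescaling, the $\nu$th piece is $2^{-\nu}$ times a member of a bounded family of test functions, so the sum of the moduli of its Fourier coefficients is $O(2^{-\nu})$. Hence $m_{ijk}$ comes from an element of $\ell^{1}(\Z^{d})$, and it acts on $C(X,\R)$.

Put $\psi = \sum m_{ijk} \cdot g_{ijk}$. Let $\partial_{i}^{*}f = f \circ T^{-e_{i}} - f$ and $\mathcal{L} = \sum_{i} \partial_{i}^{*}\partial_{i}$. Then $\mathcal{L}\psi = \sum_{i} \partial_{i}^{*}f_{i}$, and the cocycle identity gives
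\[
\mathcal{L}(\partial_{l}\psi - f_{l}) = 0.
\]
The set where $\partial_{l}\psi - f_{l}$ attains its maximum is therefore invariant, and by minimality the function is constant. Its integral against an invariant measure is zero, so $f_{l} = \partial_{l}\psi$.

As the $f_{l}$ are integer-valued, $\psi \bmod \Z$ is continuous and invariant, hence constant. After subtracting a constant, $\psi$ is integer-valued.
\end{proof}

For $d=2$, the spectral sequence gives $K_{1} \cong H^{1}(X)$ and $K_{0} \cong H^{2}(X) \oplus \Z$. We conclude the following.

\begin{cor}
\label{7:20}
If $A$ is the crossed product of a minimal action of $\Z^{2}$ on the Cantor set, then
\[
\rank K_{1}(A) \leq 6 \, (\rank K_{0}(A) - 1).
\]
\end{cor}

For example, the classifiable algebra with $K_{0} = (\Z + \sqrt{2}\,\Z) \oplus \Z$, unit $(1,0)$, a unique trace given by the first coordinate, and $K_{1} = \Z^{13}$ is not such a crossed product. So Theorem \ref{6:10} does not hold for $d=2$, even when $G$ is free.

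\end{document}
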